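\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\A}{\mathcal A}
\newcommand{\Fb}{\overline F}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Weil representations and Shintani lift in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weil representation, Shintani lift, Heisenberg group, metaplectic cover}
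\subjclass[2020]{11F27, 20C33, 20G40}

\begin{abstract}
Let a connected linear algebraic group act on a Heisenberg group over a finite field of any characteristic. We prove that whenever its Weil representations exist as linear representations, they can be chosen compatible with Shintani lifting. If they are only projective, the same holds on a connected algebraic cover. This includes all reductive groups, symplectic groups over finite local rings, and metaplectic groups in characteristic two.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a finite field of characteristic $p$ and cardinality $q$, with Frobenius automorphism $\sigma$, and let $F_m$ be its extension of degree $m$. For odd $q$, Henniart and Wang \cite{HW} proved that the Weil representation of $\Sp_{2n}(F_m)$ is the Shintani lift of that of $\Sp_{2n}(F)$. Imai and Tsushima \cite{IT} proved the analogue for unitary groups, for any $q$ and odd $m$. We show that the phenomenon depends neither on the group nor on the characteristic.

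Let $J$ be a connected linear algebraic group over $F$. Let $H$ be a normal Heisenberg subgroup, in the wide sense of \S\ref{N}, and put $G=J/H$. A central character $\psi$ determines an irreducible character $\rho_m$ of $H(F_m)$ for every $m$.

\begin{theorem*}
\textup{(a)} Suppose that each $\rho_m$ extends to $J(F_m)$. Then the extensions $\theta_m$ can be so chosen, and further extended to characters $\wt\theta_m$ of $J(F_m)\rtimes\Gal(F_m/F)$, that
$$\wt\theta_m(g\sigma)=\theta_1\big(\N(g\sigma)\big)\qquad(m\ge1,\ g\in J(F_m)),$$
where $\N$ is Shintani's norm map.

\textup{(b)} The hypothesis of \textup{(a)} holds if $G$ is reductive.

\textup{(c)} For arbitrary $G$, it holds after replacing $G$ by an extension with connected unipotent kernel. That kernel can be made to act through roots of unity of the least possible order.
\end{theorem*}

As in \cite{HW} and \cite{IT}, we in fact treat Gyoja's norms for all powers of $\sigma$; see \S\ref{E}. The hypothesis in (a) cannot be weakened, since the identity has no meaning without it. For odd $p$ we also show that the \emph{canonical} Weil representations satisfy the identity. This applies to $\Sp_{2n}(R)$ for every finite local Frobenius ring $R$ of odd order; the case $R=F$ is the theorem of \cite{HW}. Part (b) applies to the unitary groups of \cite{IT}, now for $m$ of either parity. For $p=2$, part (c) gives a Shintani identity for the metaplectic double covers of $\Sp_{2n}(W_2(F_m))$, whose Weil representations are studied in \cite{GH} and \cite{GL}. Our proof of (c) gives the existence of the extension, not a canonical choice of it.

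The norm relation can be checked inside connected solvable subgroups. There a doubling argument (\S\ref{S}) leaves us with a torus (\S\ref{T}) and with linear characters. Over large fields, the latter are given by Witt vector polynomials (\S\ref{X}). Kempf's vanishing theorem and the focal subgroup theorem then carry the result from a Borel subgroup to $J$ (\S\ref{P}).

The virtual character and the tensor induction used in \S\ref{T} are adapted from \cite[\S\S9--10]{HW}. Shintani descent for unipotent and neutrally solvable groups was studied by Deshpande \cite{De1,De2} with character sheaves. The description of norms by commuting pairs is familiar in that subject. Our exponential characters are the multiplicative local systems of $p$-power order of \cite{Bo,Ka}, and the symmetric case of the extension problem in Proposition \ref{large} is essentially \cite[Prop.~7.7]{Bo}. Isotropic subgroups over $\Fb$ are studied in \cite{Da}. Linearizations in characteristic two, for the groups occurring in Yu's construction, are obtained in \cite{FS,Ta}, and the Tate cohomology of Weil--Heisenberg representations is studied in \cite{CF}. We use none of these last results.

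\medskip\noindent\emph{Plan.} 2.~Notation. 3.~Norm maps. 4.~Extended Weil representations. 5.~Exponential characters. 6.~Isotropic subgroups. 7.~The case of a torus. 8.~Restriction to a solvable subgroup. 9.~End of proof. 10.~Symplectic groups.

\section{Notation}\label{N}
Algebraic groups are smooth, affine and, unless otherwise stated, defined over $F$. We identify them with their points over $\Fb$. We write $X_m=X(F_m)$ and $\Gamma_m=\Gal(F_m/F)$, and call $m$ the \emph{level}. Lang's theorem is used without comment. So are the following facts: a connected unipotent group is a successive extension of copies of $\Ga$, it is an affine space, and a quotient map with such a kernel has a section as a map of varieties.

A \emph{Heisenberg group} is a connected unipotent group $H$, given with a connected central subgroup $Z$ and a character $\psi$ of $Z_1$, subject to two conditions. First, $V=H/Z$ is commutative. Second, if $\psi_m$ is $\psi$ composed with the norm $Z_m\to Z_1$, the pairing
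$$\langle v,w\rangle_m=\psi_m([v,w])$$
on $V_m$ is non-degenerate for every $m$. We write $\rho_m$ for the irreducible character of $H_m$ over $\psi_m$, and $H_Y$ for the inverse image of a subgroup $Y$ of $V$.

An \emph{overgroup} of $H$ is a connected group $X$ in which $H$ is normal and $Z$ is central. A \emph{Weil character} of $X_m$ is a character extending $\rho_m$. It is \emph{normalized} if its determinant has $p$-power order. As $\rho_m(1)$ is a power of $p$, Clifford theory \cite[Ch.~6 and 11]{Is} gives the following.
\begin{itemize}
\item[(W1)] Two Weil characters differ by a unique linear character of $X_m/H_m$. Each can be normalized by twisting with a character of order prime to $p$. A normalized one is determined by its restriction to a Sylow $p$-subgroup.
\item[(W2)] The obstruction $o_m\in H^2(X_m/H_m,\C^\times)$ to the existence of a Weil character has $p$-power order. Hence its order is unchanged by restriction to a Sylow $p$-subgroup.
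\item[(W3)] If $X_M$ has a Weil character, and $M/m$ is an integer prime to $p$, then $X_M$ has a $\sigma^m$-invariant normalized Weil character.
\end{itemize}
For (W3), note that the normalized Weil characters form a torsor under an abelian $p$-group. A compatible action of a group of order prime to $p$ on such a torsor has a fixed point.

\section{Norm maps}\label{NM}
Let $X$ be connected. Put $X^+=X\rtimes\langle\sigma\rangle$, with $\langle\sigma\rangle$ infinite cyclic, and let $\deg:X^+\to\Z$ be the projection. Take integers $m\ge1$ and $i$, put $d=(m,i)$, and choose $s,t$ with $ti-sm=d$. For $g\in X_m$ set
$$a=\sigma^m,\qquad b=g\sigma^i,\qquad a'=a^{-s}b^t,\qquad b'=a^{-i/d}b^{m/d}.$$
Then $\deg a'=d$ and $\deg b'=0$. Choose $\alpha\in X$ with $\alpha a'\alpha^{-1}=\sigma^d$. Gyoja's norm is $\N_{i,t}(g\sigma^i)=\alpha b'\alpha^{-1}\in X_d$; Shintani's is $\N_{1,1}$. The norm induces a bijection from the $X_m$-classes in $X_m\sigma^i$ onto the classes of $X_d$, and it preserves scalar products of class functions (\cite{Gy}; see \cite[\S3]{HW}, \cite[\S2]{IT}).

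Consider a family $\Theta=(\wt\theta_m)_{m\ge1}$ of class functions on the groups $X_m\rtimes\Gamma_m$. Its \emph{members} are the restrictions $\theta_m$ to $X_m$. We call $\Theta$ \emph{compatible} if, for all $m,i,t,g$,
\begin{equation}\tag{$\star$}
\wt\theta_m(g\sigma^i)=\theta_d\big(\N_{i,t}(g\sigma^i)\big).
\end{equation}
A compatible family is determined by its members. A \emph{system} is a compatible family of characters, a \emph{virtual system} one of virtual characters, and a \emph{linear system} one of linear characters. A \emph{Weil system} on an overgroup of $H$ is a system whose members are Weil characters. It is \emph{normalized} if they all are. If $X$ is commutative, $\N_{i,t}$ is the usual norm, so every character of $X_1$ is a member of a linear system.

A \emph{pair} consists of commuting elements $a,b$ of $X^+$ with $\deg a>0$. Conjugating by $X$, we can make $a=\sigma^m$, and we then put $\Theta(a,b)=\wt\theta_m(b)$. This is well defined and invariant under conjugation by $X^+$. Call two pairs \emph{equivalent} if, as homomorphisms $\Z^2\to X^+$, they differ by an element of $\SL_2(\Z)$. The pairs $(a',b')$ above are exactly the pairs equivalent to $(a,b)$ with $\deg b'=0$. Therefore \emph{$\Theta$ is compatible if and only if it takes the same value on equivalent pairs.}

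\begin{lemma}\label{ops}
Systems and virtual systems are stable under sums, products, complex conjugation, pull-back, extension of the base field, and induction from a connected subgroup. A family on a quotient by a connected normal subgroup is compatible if its pull-back is. For $c=q$ or $c=\pm1$, the functions $g\sigma^i\mapsto c^{(m,i)}$ form a virtual system $[c]$.
\end{lemma}
\begin{proof}
The family induced from a connected subgroup $Y$ takes at $(a,b)$ the value $\sum\Theta(x^{-1}ax,x^{-1}bx)$, the sum running over the cosets $xY$ fixed by $a$ and $b$. This respects equivalence. Pairs lift along a surjection with connected kernel. At level $m$, $[q]$ is the permutation character of $\Gamma_m$ on $F_m$, and $[-1]$ is $\pm$ a linear character. The rest is clear.
\end{proof}

\begin{lemma}\label{res}
Let $X=\prod_{j\in\Z/f}X^{(j)}$ with $\sigma X^{(j)}=X^{(j+1)}$. Let $\Theta^{(0)}$ be a system on $X^{(0)}$ over $F_f$, and let $\Theta^{(j)}$ be its transform by $\sigma^j$. Put $c=(m,f)$ and $m'=mf/c$, so that $X_m\simeq\prod_{0\le j<c}X^{(j)}(F_{m'})$. Then the external products of the members of the $\Theta^{(j)}$ over $F_{m'}$ are the members of a system on $X$.
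\end{lemma}
\begin{proof}
A pair $(a,b)$ makes $\Z^2$ act on $\Z/f$ through the degree. Let $(a_1,b_1)$ be a pair given by a positively oriented basis of the kernel of this action. Put $\Theta(a,b)=\prod_j\Theta^{(j)}(a_1,b_1)$, where $j$ runs over representatives of the orbits and $a_1,b_1$ are projected to $X^{(j)}\rtimes\langle\sigma^f\rangle$. This is independent of the choices, and invariant under conjugation and equivalence.

Let $a=\sigma^m$. The subgroup $X_m\rtimes\langle\sigma^c\rangle$, of index $c$ in $X_m\rtimes\Gamma_m$, maps onto $X^{(0)}(F_{m'})\rtimes\Gal(F_{m'}/F_f)$. Pull back the character given by $\Theta^{(0)}$, and apply tensor induction. By the formula for a tensor induced character \cite{GI}, the value at $b$ is the product of the $\Theta^{(j)}(a^{f/c},b^la^r)$ over the cycles of $b$ on $\Z/c$. Here $l$ is the length of the cycles, and $r$ is such that $f$ divides $\deg b^la^r$. We may take $(a_1,b_1)=(a^{f/c},b^la^r)$, so this value is $\Theta(a,b)$.
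\end{proof}

\begin{lemma}\label{rigid}
\textup{(i)} A linear system is determined by any one of its members. In particular $X$ has only finitely many linear systems.

\textup{(ii)} Two Weil systems on an overgroup $X$ differ by a linear system on $X/H$. In particular a Weil system is determined by any one of its members.
\end{lemma}
\begin{proof}
(i) A linear system satisfies $\wt\lambda_m(\sigma)=1$ by $(\star)$. So $\lambda_m(g)=\lambda_1(\N_{1,1}(g\sigma))$. Hence $\lambda_m=1$ if and only if $\lambda_1=1$.

(ii) By Clifford theory $\wt\theta'_m=\wt\lambda_m\wt\theta_m$, for a linear character $\wt\lambda_m$ of $(X/H)_m\rtimes\Gamma_m$. Lift a pair of $(X/H)^+$, after conjugation, to $(\sigma^m,b)$. Since $\rho_m$ is irreducible, we may multiply $b$ by an element of $H_m$ so that $\Theta(\sigma^m,b)\ne0$. On the equivalence class of this pair, $(\wt\lambda_m)$ is given by $\Theta'/\Theta$, which is constant.
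\end{proof}

\section{Extended Weil representations}\label{E}
Let $J$ be an overgroup of a Heisenberg group $H$, and let $G=J/H$. We can now state our results in full.

\begin{theorem}\label{main}
\textup{(a)} The following conditions are equivalent:
\begin{itemize}
\item[(i)] $J_M$ has a Weil character for infinitely many $M$ prime to $p$;
\item[(ii)] $J_m$ has a Weil character for every $m$;
\item[(iii)] $J$ has a normalized Weil system.
\end{itemize}
The Weil systems on $J$ are then the twists of one of them by the linear systems on $G$.

\textup{(b)} If $G$ is reductive, $J$ has exactly one normalized Weil system.

\textup{(c)} In general, the orders of the obstructions $o_m\in H^2(G_m,\C^\times)$ have a maximum $e$. There are a surjection $\wt G\to G$ with connected unipotent kernel $D$, and a Weil system on $\wt J=J\times_G\wt G$, in which every $D_m$ acts by $e$-th roots of unity.
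\end{theorem}

In (c), $D$ commutes with $H$, so it necessarily acts by scalars. If these are $e'$-th roots of unity, then $o_m^{e'}=1$. So $e$ is optimal.

For odd $p$ there is a preferred Weil representation. Let $\omega:V\times V\to Z$ be an alternating biadditive morphism of connected commutative unipotent groups, with every $\psi_m\circ\omega$ non-degenerate. Let $H=V\times Z$, with law $(v,z)(v',z')=(v+v',z+z'+\frac12\omega(v,v'))$. Let $G$ be any connected group acting on $V$ and preserving $\omega$. In the space of $\rho_m$, the automorphism $-1$ of $V_m$ is implemented by an involution of trace $1$, with eigenspaces $E_\pm$. The \emph{canonical} Weil representation of $G_m\ltimes H_m$ is the unique extension of $\rho_m$ for which $G_m$ has the same determinant on $E_+$ and on $E_-$ \cite[\S4]{La}.

\begin{theorem}\label{odd}
For odd $p$, the canonical Weil characters of the groups $G_m\ltimes H_m$ are the members of a system.
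\end{theorem}

For example, let $R$ be a finite commutative local ring of odd order, with residue field $F$, having an additive character $\psi$ which is non-trivial on every non-zero ideal. Put $R_m=R\otimes_{W(F)}W(F_m)$. By Greenberg's construction, $R_m$, $R_m^{2n}$ and $\Sp_{2n}(R_m)$ are the $F_m$-points of connected groups. So the Weil characters of $\Sp_{2n}(R_m)$ attached to $\psi\circ\tr$ satisfy $(\star)$. By Lemma \ref{ops}, so do the characters which they induce on $\operatorname{GSp}_{2n}(R_m)$.

Now let $p=2$ and $r\ge1$. Let $\omega$ be the standard symplectic form on $W_{r+1}^{2n}$, where $W_k$ denotes the Witt vectors of length $k$ and $n\geq 1$. Give $W_{r+1}^{2n}\times W_{r+1}$ the law
$$(v,z)(v',z')=(v+v',z+z'+\omega(v,v')).$$
Let $H$ be its quotient by the central subgroup $2^rW_{r+1}^{2n}\times0$. Take for $\psi$ a faithful character of $\Z/2^{r+1}$ composed with the trace. Then $H$ is a Heisenberg group with $V=W_r^{2n}$, and $G=\Sp_{2n}(W_{r+1})$ acts on it. So Theorem \ref{main}(c) applies. The case $r=1$ is that of a symplectic vector space over $F$.

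\begin{theorem}\label{two}
Let $r=1$. No $G_m\ltimes H_m$ has a Weil character. There is an extension $\wt G$ of $G$, with connected unipotent kernel, and a Weil system on $\wt G\ltimes H$ in which every $\wt G_m$ acts through a double cover of $\Sp_{2n}(W_2(F_m))$.
\end{theorem}

\section{Exponential characters}\label{X}
Let $Y$ be a smooth, geometrically connected affine variety over $F$. A morphism $f:Y\to W_k$ defines functions on the sets $Y_m$:
$$\phi_m(y)=\exp\big(2\pi\sqrt{-1}\,\tr f(y)/p^k\big),\qquad \tr:W_k(F_m)\to\Z/p^k.$$
Let $\A_k(Y)$ be the multiplicative group of these families $\phi$. Let $\wp$ be the Witt vector Frobenius minus the identity. Artin--Schreier--Witt theory and Chebotarev's theorem give
$$\A_k(Y)\simeq W_k(F[Y])/\wp W_k(F[Y])\simeq\Hom(\pi_1(Y),\Z/p^k).$$
The union $\A(Y)$ of these groups is divisible, and its $p^k$-torsion is $\A_k(Y)$. It is unchanged by universal homeomorphisms, such as bijective homomorphisms of connected groups.

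An \emph{exponential character} of a connected group $X$ is a $\chi\in\A(X)$ such that every $\chi_m$ is a homomorphism. The family $(\psi_m)$ is one, since it comes from the Lang covering of $Z$. Consequently the pairings $\langle\,,\rangle_m$ form an element of $\A(V\times V)$.

\begin{lemma}\label{exp}
An exponential character is the family of members of a linear system.
\end{lemma}
\begin{proof}
Represent $\chi$ by $f$ with $f(1)=0$. Then $f(xy)-f(x)-f(y)=\wp c(x,y)$ for a morphism $c$ with $c(1,1)=0$. The coboundary of $c$ is killed by $\wp$, so it is constant, hence zero. The law $(x,w)(y,w')=(xy,w+w'+c(x,y))$ therefore makes $X'=\{(x,w):\wp w=f(x)\}$ a central extension of $X$ by $\Z/p^k$. For $x\in X_m$ we have $\sigma^m(x,w)=(x,w+\tr f(x))$. So the extension of $\chi_m$ which is trivial on $\Gamma_m$ takes at a pair the value given by the commutator of its lifts to $X'\rtimes\langle\sigma\rangle$. This commutator is invariant under equivalence.
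\end{proof}

\begin{lemma}\label{closed}
Let $Y$ and $Q$ be connected groups, with $Q$ unipotent. Let $\phi\in\A(Y\times Q)$ be such that every $\phi_m(y,\cdot)$ is a character of $Q_m$. Suppose that every set $\{y\in Y_m:\phi_m(y,\cdot)=1\}$ is a subgroup. Then these sets are the $F_m$-points of one closed subgroup of $Y$.
\end{lemma}
\begin{proof}
Represent $\phi$ by $f$ with $f(y,1)=0$. Let $Y'$ be the set of $y$ such that $f(y,\cdot)=\wp g$ for some $g\in W_k(\Fb[Q])$ with $g(1)=0$. Such a $g$ is unique, so it is defined over $F_m$ if $y\in Y_m$. By Lemmas \ref{exp} and \ref{rigid}(i) over $F_m$, the set $Y'\cap Y_m$ is the one in the statement. Hence $Y'$ is a $\sigma$-stable subgroup. Solving $\wp g=f(y,\cdot)$ one Witt component at a time bounds the degree of $g$ on the affine space $Q$, independently of $y$. So $Y'$ is constructible, and a constructible subgroup is closed.
\end{proof}

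In particular, if $Q$ is normal in $Y$ and $\chi$ is an exponential character of $Q$, there is a closed subgroup, the \emph{stabilizer} of $\chi$, whose $F_m$-points form the stabilizer of $\chi_m$.

Call a polynomial without constant term \emph{pure} if the total degrees of all its monomials have the same $p$-adic valuation. Raising monomials to $p$-th powers, we see that each element of $\A_1(\Ga^r)$ is represented by a constant plus a pure polynomial. A pure polynomial $g^p-g$ is zero. Indeed, we may assume $g(0)=0$; if $g\neq0$, let $d_0\le d_1$ be the extreme degrees of components of $g$ within one coset of $p^{\Z}$. Then $g^p-g$ has components of degrees $d_0$ and $pd_1$. It follows that additivity, symmetry and cocycle relations in $\A_1$ hold exactly for a pure representative.

We write $\partial$ for the coboundary of group cochains.

\begin{lemma}\label{lazard}
A symmetric $2$-cocycle $\phi\in\A(\Ga^2)$ is of the form $\partial\mu$ with $\mu\in\A(\Ga)$.
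\end{lemma}
\begin{proof}
By divisibility and induction on the order, we may assume that $\phi\in\A_1$. Constants are coboundaries, so we may assume that $\phi$ is represented by a pure polynomial. This is a symmetric cocycle. By Lazard's lemma \cite[Lemme 3]{Lz}, it is a polynomial coboundary plus a linear combination of the powers $C^{p^j}$, where $C(x,y)=((x+y)^p-x^p-y^p)/p$. Modulo $\wp$, that combination is $C(cx,cy)$ for some $c\in F$. Finally $(0,C)$ is, up to sign, the coboundary of the Teichm\"uller map $\Ga\to W_2$.
\end{proof}

\begin{proposition}\label{large}
Let $X$ be connected and solvable. For all large $M$, every $\sigma$-invariant linear character $\lambda$ of $X_M$ is a member of a linear system. If $\lambda$ has $p$-power order, it is a member of an exponential character.
\end{proposition}
\begin{proof}
A proper closed subgroup of a connected group $Y$ does not contain $Y_M$ for large $M$, by counting points.

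Suppose first that $X$ is unipotent. We use induction on $\dim X$. Choose a connected normal subgroup $Q$ with $X/Q=\Ga$, and a section $s$. For large $M$, we have $\lambda|_{Q_M}=\chi_M$ with $\chi$ one of the finitely many exponential characters of $Q$. The stabilizer of $\chi$ contains $X_M$, so it is $X$ when $M$ is large. Then
$$\phi(x,y)=\chi\big(s(x)s(y)s(x+y)^{-1}\big)$$
is a cocycle in $\A(\Ga^2)$, and $\phi_M$ is symmetric because $\chi_M$ extends to $X_M$. By Lemma \ref{closed}, the radicals of the bicharacters $\phi_m(x,y)/\phi_m(y,x)$ come from a closed subgroup of $\Ga$. It contains $F_M$, so it is $\Ga$ when $M$ is large. By Lemma \ref{lazard}, $\phi=\partial\mu$, and $\chi'(ns(x))=\chi(n)\mu(x)$, for $n\in Q$, is an exponential character of $X$. Finally $\lambda/\chi'_M$ is a $\sigma$-invariant character of $F_M$. It factors through the trace to $F$, so it too is a member of an exponential character.

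In general $X=T\ltimes U$, with $T$ a torus and $U$ unipotent. For large $M$ we have $\lambda|_{U_M}=\chi_M$, with $\chi$ exponential and, as above, invariant under $X$. Extend $\chi$ trivially on $T$. What remains of $\lambda$ is a $\sigma$-invariant character of $T_M$. It factors through the norm to $T_1$, and it is trivial if $\lambda$ has $p$-power order.
\end{proof}

\begin{corollary}\label{ext}
Let $Q$ be a connected normal unipotent subgroup of a connected solvable group $X$, and $\chi$ an exponential character of $Q$. If every $\chi_m$ extends to a linear character of $X_m$, then $\chi$ extends to an exponential character of $X$.
\end{corollary}
\begin{proof}
Take $M$ large and prime to $p$. As in (W3), $\chi_M$ has a $\sigma$-invariant extension of $p$-power order. Apply Proposition \ref{large} and Lemma \ref{rigid}(i).
\end{proof}

For a connected group $G$, let $\mathcal H^j_k(G)$ be the cohomology of the cochain complex $\A_k(G^\bullet)$. Thus $\mathcal H^1_k(G)$ is the group of exponential characters killed by $p^k$.

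\begin{lemma}\label{kempf}
Let $j\ge1$, and let $B$ be a Borel subgroup of $G$.

\textup{(i)} Restriction $\mathcal H^j_k(G)\to\mathcal H^j_k(B)$ is bijective. Both groups vanish if $G$ is reductive.

\textup{(ii)} Every class in $\mathcal H^2_k(G)$ dies on some extension of $G$ with connected unipotent kernel.
\end{lemma}
\begin{proof}
Let $H^j(G,W_k)$ be the cohomology of $W_k(F[G^\bullet])$. The kernel of $\wp$ on this complex is the constant complex $\Z/p^k$, which is acyclic in positive degrees. So for $j\ge1$ there are exact sequences
$$H^j(G,W_k)\xrightarrow{\wp}H^j(G,W_k)\to\mathcal H^j_k(G)\to H^{j+1}(G,W_k)\xrightarrow{\wp}H^{j+1}(G,W_k).$$
For $k=1$, $H^j(G,W_1)$ is the rational cohomology $H^j(G,F)$. By Kempf's theorem, $G/B$ has no higher cohomology with coefficients in its structure sheaf. Hence $H^j(G,F)\simeq H^j(B,F)$; these groups vanish for reductive $G$ and $j>0$ \cite[II.4.5--4.11]{Ja}. The sequence $0\to W_{k-1}\to W_k\to\Ga\to0$ and the five lemma give (i).

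For (ii), the same sequences reduce us to killing a class of $H^2(G,F)$ or $H^3(G,F)$, finitely many times in succession. If $E$ is a finite-dimensional rational module, a class of $H^2(G,E)$ dies on the extension of $G$ by $E$ which it defines. Since $F[G]$ is injective, a class of $H^3(G,F)$ is the image of a class of $H^2(G,F[G]/F)$ under the connecting map. The latter class comes from a finite-dimensional submodule, so it can be killed too.
\end{proof}

\section{Isotropic subgroups}\label{I}
In the next two lemmas, $V$ is a connected commutative unipotent group with an element $\langle\,,\rangle$ of $\A(V\times V)$ which is a non-degenerate alternating bicharacter at every level. Let $Y$ be a connected subgroup. By Lemma \ref{closed} there is a closed subgroup $Y^\perp$ with $(Y^\perp)_m=(Y_m)^\perp$ for all $m$. It has $q^{m(\dim V-\dim Y)}$ points over every $F_m$, so it is connected. We call $Y$ \emph{isotropic} if $Y\subset Y^\perp$, and \emph{Lagrangian} if $Y=Y^\perp$. For isotropic $Y$, the group $Y^\perp/Y$ inherits a pairing of the same kind.

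\begin{lemma}\label{iso}
If $V\ne0$, it has a non-zero connected isotropic subgroup.
\end{lemma}
\begin{proof}
If $p^kV=0\ne p^{k-1}V$ with $k\ge2$, take $Y=p^{k-1}V$; indeed $pV\subset Y^\perp$. Otherwise $V\simeq\Ga^r$, and a pure representative of the pairing is biadditive.

Let $\mathcal R=F[\tau,\tau^{-1}]$ be the twisted Laurent ring acting on $\Fb$ by $\tau x=x^p$. Let $*$ be its anti-involution fixing $F$ and inverting $\tau$, combined with transposition on matrices. The pairing is given by $\tr({}^tx\,Py)$ for a matrix $P\in M_r(\mathcal R)$ with $P^*=-P$, and $P$ is injective on $\Fb^r$. As $\mathcal R$ is Euclidean on both sides, $P$ is equivalent to a diagonal matrix. The diagonal entries are injective on $\Fb$, so they are monomials. Thus $P$ is invertible.

View $A=\mathcal R^r$ as a right $F$-vector space, with basis $e_i\tau^j$. This basis is orthonormal for the form $(v,w)$ given by the constant term of $v^*w$. Let $A_+$ and $A_-$ be the spans of the $e_i\tau^j$ with $j\ge0$ and $j<0$ respectively. Take orthogonals for the skew form $(v,Pw)$; orthogonality is preserved by right multiplication by $\tau$. Then $A_+^\perp=P^{-1}A_-$ and $A_+^{\perp\perp}=A_+$. Moreover $A_++A_+^\perp$ contains all but finitely many basis vectors.

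We claim that some non-zero $v\in A_+$ is orthogonal to $A_+\tau$. If $A_++A_+^\perp\ne A$, this subspace has a non-zero orthogonal vector, because $P$ is invertible. That vector lies in $A_+\cap A_+^\perp$. If $A_++A_+^\perp=A$, then also $A=A_+\tau+(A_+\tau)^\perp$. Write $e_1=w+v$ accordingly; then $v$ is as required.

For such a $v$, the element $v^*Pv$ involves no negative power of $\tau$. Being skew, it is a constant $c$. The pairing is alternating, so $\tr(cx^2)=0$ on $F$, and $c=0$. Write $v=v_0h$, with $h\in\mathcal R$ and $v_0$ part of an $\mathcal R$-basis of $A$. Then $v_0^*Pv_0=0$ and $v_0$ is injective on $\Fb$. So $v_0(\Fb)$ is a connected isotropic subgroup of dimension one.
\end{proof}

\begin{lemma}\label{stable}
Let a connected solvable group $S$, with unipotent radical $U$, act on $V$ preserving the pairings. Let $Y$ be maximal among the $S$-stable connected isotropic subgroups. Then $U$ acts trivially on $Y^\perp/Y$. If $S=U$, then $Y$ is Lagrangian.
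\end{lemma}
\begin{proof}
Replacing $V$ by $Y^\perp/Y$, we may assume that $Y=0$. Suppose that $[U,V]\ne0$. Let $Y'$ be the last non-zero term of the series $[U,V]\supset[U,[U,V]]\supset\cdots$. It is connected, stable under $S$, and fixed by $U$. Hence every $uv-v$ lies in $Y'^\perp$. So $Y'\subset[U,V]\subset Y'^\perp$, a contradiction. The last assertion follows from Lemma \ref{iso}.
\end{proof}

Return to a Heisenberg group $H$. By Lemma \ref{stable}, $V$ has a Lagrangian subgroup $L$; in particular $\dim V$ is even. Each $\psi_m$ extends to a linear character of $(H_L)_m$. By Corollary \ref{ext}, $\psi$ extends to an exponential character $\chi$ of $H_L$. Then $\rho=\Ind_{H_L}^H\chi$ is a Weil system on $H$. It is the only one, and we write $\wt\rho_m$ for its characters.

\section{The case of a torus}\label{T}
\begin{proposition}\label{torus}
Let a torus $T$ act on $H$, fixing $Z$ pointwise. Then $T\ltimes H$ has a normalized Weil system, whose members do not vanish anywhere on the groups $T_m$.
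\end{proposition}
\begin{proof}
Suppose first that $\dim T=1$ and that no $t\ne1$ fixes a non-zero element of $V$. Put $\dim V=2n$ and $|T_m|=q^m-\eta^m$, with $\eta=\pm1$. Consider the virtual system
$$\Theta=[\eta]^n\,\Ind_{TZ}^{TH}\psi\;-\;[\eta]\sum_{j=0}^{n-1}\big([\eta][q]\big)^j\,\Ind_H^{TH}\rho,$$
where $\psi$ is extended trivially on $T$. On $H_m$, the two induced characters are $q^{mn}\rho_m$ and $(q^m-\eta^m)\rho_m$. It follows that $\theta_m=\rho_m$ on $H_m$. For $t\ne1$ in $T_m$, every element of $tH_m$ is conjugate to some $tz$ with $z\in Z_m$, and $\theta_m(tz)=\eta^{mn}\psi_m(z)$. So every $\theta_m$ has norm $1$. Since norm maps preserve scalar products, every $\wt\theta_m$ has norm $1$. Its degree is positive, so it is a character.

On $T_m$, the character $\theta_m$ is $\eta^{mn}$ plus $c$ times the regular character, where $c=(q^{mn}-\eta^{mn})/(q^m-\eta^m)$. If $p=2$, then $|T_m|$ is odd and the determinant is trivial. If $p$ is odd, then $c\equiv n \pmod 2$. The determinant is then $\sgn_m^n$, where $\sgn_m$ is the character of order two of the cyclic group $T_m$. The $\sgn_m$ form a linear system, and twisting by its $n$-th power normalizes $\Theta$.

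In general, $V$ has over $\Fb$ a $T$-stable series with factors $\Ga$, on which $T$ acts by characters. Let $\mathcal K$ consist of $T$ and the reduced kernels of these characters. Choose $M$ such that the groups $K\cap T_M$, for $K\in\mathcal K$, are distinct. Let $\varepsilon_K$ be the sum of the idempotents of the characters of $T_M$ with kernel $K\cap T_M$. It has coefficients in $\Z[1/|T_M|]$, so it acts on $V$ as an algebraic endomorphism. It is the identity on the factors with kernel $K$, and zero on the others.

Hence $V=\bigoplus_KV_K$, where the $V_K=\varepsilon_KV$ are connected and are permuted by $\sigma$. All elements of $T$ have order prime to $p$. So $K$ acts trivially on $H_K=H_{V_K}$, and no $t\notin K$ fixes a non-zero element of $V_K$. The commutator map $V\times V\to Z$ is biadditive and $T$-invariant, and $\varepsilon_K$ is invariant under $t\mapsto t^{-1}$. Therefore the $H_K$ commute with one another, and each is a Heisenberg group over the field of definition of $K$.

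Over that field, $(T/K)\ltimes H_K$ has a system as required: by the first case if $K\ne T$, and by \S\ref{I} if $K=T$. Apply Lemma \ref{res} to each $\sigma$-orbit in $\mathcal K$, pull back to $T\ltimes\prod_KH_K$, and take the product. At level $m$, the points of $\prod_KZ$ act by $\psi_m(\prod_Kz_K)$. So the system descends along the multiplication map $\prod_KH_K\to H$, whose kernel is connected. We obtain a Weil system on $T\ltimes H$. Triviality of the determinant and non-vanishing on $T_m$ pass to tensor products.
\end{proof}

\section{Restriction to a solvable subgroup}\label{S}
Let $S=T\ltimes U$ be a solvable overgroup of $H$, with $T$ a torus and $U$ unipotent.

\begin{proposition}\label{double}
There exist a connected solvable group $X$, a connected normal unipotent subgroup $Q$, a bijective homomorphism $X/Q\to S/H$, and an $X$-invariant exponential character $\chi$ of $Q$, with the following properties. For every $m$ there is a $\sigma$-equivariant bijection from the linear characters of $X_m$ extending $\chi_m$ onto the Weil characters of $S_m$. These bijections take linear systems to Weil systems.
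\end{proposition}
\begin{proof}
Let $H'$ be a second copy of $H$, with the character $\psi^{-1}$. Let $S$ act on $H'$ through the projection $S\to T$. Then $S'=S\ltimes H'$ is an overgroup of the Heisenberg group $H''=H\times H'$, with central subgroup $Z\times Z$. Take $Y\subset V$ as in Lemma \ref{stable}, and put
$$L=\{(v,v')\in Y^\perp\times Y^\perp: v-v'\in Y\}.$$
This is a Lagrangian subgroup of $V\times V$. It is stable under $S'$ because $U$ acts trivially on $Y^\perp/Y$.

Put $Q=H''_L$. By Corollary \ref{ext}, the central character extends to an exponential character $\chi$ of $Q$. Let $X$ be the stabilizer of $\chi$ in $S'$. The group $H''_m$ permutes transitively the linear extensions of the central character to $Q_m$, with stabilizer $Q_m$. So $X_mH''_m=S'_m$ and $X_m\cap H''_m=Q_m$ for all $m$. Hence $X/Q\to S'/H''=S/H$ is bijective, and $X$ is connected. Induction is a bijection from the linear extensions of $\chi_m$ to $X_m$ onto the Weil characters of $S'_m$.

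Let $\Theta'$ be the system of Proposition \ref{torus} on $T\ltimes H'$, pulled back to $S'$. Its members are irreducible on $H'_m$. So, by Clifford theory, the Weil characters of $S'_m$ are the products $\theta\theta'_m$, for unique Weil characters $\theta$ of $S_m$. This defines the bijections.

Let $\lambda$ be a linear system extending $\chi$. The same argument, with $\Gamma_m$ adjoined, shows that $\Ind_X^{S'}\lambda=\Theta\Theta'$, for a family $\Theta$ of characters of the groups $S_m\rtimes\Gamma_m$. Restrict to $S$. There $\Theta'$ is pulled back from $T$, so by $(\star)$ it vanishes nowhere. Thus $\Theta$ is a quotient of compatible families, and it is compatible.
\end{proof}

\begin{corollary}\label{solv}
For all large $M$, every $\sigma$-invariant normalized Weil character of $S_M$ is a member of a normalized Weil system.
\end{corollary}
\begin{proof}
By Proposition \ref{large}, the corresponding character of $X_M$ is a member of a linear system. That system extends $\chi$, by Lemma \ref{rigid}(i), so it gives a Weil system $\Theta$ on $S$. On $TH$, $\Theta$ agrees at level $M$ with the system of Proposition \ref{torus}. By Lemma \ref{rigid}(ii) it does so at all levels. Hence $\Theta$ is normalized.
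\end{proof}

\section{End of proof}\label{P}
Fix a Borel subgroup $B$ of $J$, with unipotent radical $U$. Then $H\subset U$, and $U_m$ is a Sylow $p$-subgroup of $J_m$.

\begin{proposition}\label{glue}
For every $m$, let $\theta_m$ be a normalized Weil character of $J_m$. If the restrictions $\theta_m|_{U_m}$ are the members of a system, so are the $\theta_m$.
\end{proposition}
\begin{proof}
By (W1), $\theta_m$ is $\sigma$-invariant. It has a unique extension $\wt\theta_m$ to $J_m\rtimes\Gamma_m$ which restricts to $\wt\rho_m$. Each instance of $(\star)$ compares two equivalent pairs. After conjugation, one of them is $(\sigma^d,x)$ with $x\in J_d$. Replacing $F$ by $F_d$, we may assume that $d=1$.

We first place $x$ in a solvable overgroup $S\subset J$ defined over $F$. Let $x=su$ be the Jordan decomposition, and let $C$ be the identity component of the centralizer of $s$. Then $s,u\in C_1$, because $x$ lies in a Borel subgroup of $J$ over $\Fb$, in which the centralizer of $s$ is connected. By Sylow's theorem, $u$ lies in a Borel subgroup $B'$ of $C$ defined over $F$. The element $s$ is semisimple and central in $C$, so it lies in $B'$ too. Take $S=B'H$. The unipotent radical $U'$ of $S$ fixes an $F$-point of $J/B$ \cite[15.2]{Br}. After conjugation by $J_1$, we may therefore assume that $U'\subset U$.

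By Corollary \ref{solv}, there is a normalized Weil system $\Theta_S$ on $S$ whose member at some level $M$ is $\theta_M|_{S_M}$. By the hypothesis and Lemma \ref{rigid}(ii), $\theta_{S,m}=\theta_m$ on $U'_m$ for every $m$. By (W1), they agree on $S_m$. Their extensions $\wt\theta_{S,m}$ and $\wt\theta_m$ agree as well, since both restrict to $\wt\rho_m$. Our two pairs lie in $S^+$, so the required equality follows from the compatibility of $\Theta_S$.
\end{proof}

\begin{proposition}\label{borel}
Let $\Theta_B$ be a normalized Weil system on $B$. Then $J$ has a normalized Weil system which agrees with $\Theta_B$ on $U$.
\end{proposition}
\begin{proof}
By (W2), $J$ has Weil characters at all levels. Fix $m$, and let $M=m\ell$ with $\ell$ a large prime. By (W3), $J_M$ has a $\sigma^m$-invariant normalized Weil character $\theta$. On $B_M$ it differs from $\theta_{B,M}$ by a $\sigma^m$-invariant character of $(B/H)_M$ of $p$-power order. By Proposition \ref{large} over $F_m$, that character comes from an exponential character of $B/H$ over $F_m$. By Lemma \ref{kempf}(i), the latter extends to $G$. Twisting $\theta$, we may thus assume that $\theta|_{B_M}=\theta_{B,M}$.

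Let $g\in J_m$. The group $B\cap{}^gB$ is a connected overgroup of $H$, defined over $F_m$. On it, the systems $\Theta_B$ and ${}^g\Theta_B$ both agree with $\theta$ at level $M$. By Lemma \ref{rigid}(ii), they agree at level $m$.

Now take any normalized Weil character $\theta'$ of $J_m$, and write $\theta'=\lambda\theta_{B,m}$ on $U_m$. By the last paragraph and (W1), $\lambda={}^g\lambda$ on $U_m\cap{}^gU_m$ for every $g\in J_m$. By the focal subgroup theorem, $\lambda$ extends to a linear character of $J_m$ of $p$-power order. Dividing $\theta'$ by it gives a normalized Weil character which agrees with $\theta_{B,m}$ on $U_m$. As $m$ was arbitrary, Proposition \ref{glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Clearly (iii) implies (ii), and (ii) implies (i). Assume (i). By (W3), $B_M$ has a $\sigma$-invariant normalized Weil character for arbitrarily large $M$. Corollary \ref{solv} and Proposition \ref{borel} give (iii). The last assertion is Lemma \ref{rigid}(ii).

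(c) Apply Proposition \ref{double} to $S=B$, and put $\overline B=B/H$. Choose a section $s$ of $X\to X/Q$ with $s(1)=1$. Then $\phi(x,y)=\chi(s(x)s(y)s(xy)^{-1})$ is a cocycle in $\A((X/Q)^2)=\A(\overline B^2)$. The function $ns(x)\mapsto\chi_m(n)$ is a projective character of $X_m$. Induce it, and remove the tensor factor $\theta'_m$ as in that proposition. We obtain a projective extension $\pi_m$ of $\rho_m$ to $B_m$, with
$$\pi_m(xy)=\phi_m(x,y)\,\pi_m(x)\pi_m(y)$$
and with $\sigma$-invariant trace. By (W2), $o_m$ has the same order as the class of $\phi_m$. These orders divide the order of $\phi$, so they have a maximum $e=p^k$.

Every $\chi_m^e$ now extends to $X_m$. By Corollary \ref{ext}, $\phi^e=\partial\mu$ with $\mu\in\A(\overline B)$ and $\mu(1)=1$. Choose an $e$-th root of $\mu$ in $\A(\overline B)$ with value $1$ at $1$, and multiply the $\pi_m$ by it. This reduces us to the case $\phi^e=1$, so that $\phi$ defines a class in $\mathcal H^2_k(\overline B)$. By Lemma \ref{kempf}, this class extends to $G$, and then dies on an extension $\wt G$ with connected unipotent kernel $D$.

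Let $\wt B$ be the Borel subgroup of $\wt J$ above $B$. On $\wt B/H$ we have $\phi(x,y)=\nu(x)\nu(y)/\nu(xy)$, with $\nu\in\A_k(\wt B/H)$. So $\nu_m\pi_m$ is a representation of $\wt B_m$ extending $\rho_m$. Its character is $\sigma$-invariant, and $D_m$ acts by $e$-th roots of unity. Normalizing it does not change the action of the $p$-group $D_m$. Corollary \ref{solv} and Proposition \ref{borel} now give a Weil system $\Theta$ on $\wt J$ in which $D_M$ acts by $e$-th roots of unity, for some level $M$. The restriction of $\Theta$ to $D$ is a linear system $\kappa$ times the nowhere vanishing system $[q]^{\dim V/2}$. Since $\kappa_M^e=1$, Lemma \ref{rigid}(i) gives $\kappa^e=1$.

(b) If $G$ is reductive, then $\mathcal H^2_k(\overline B)=0$, so we may take $\wt G=G$ above. Two normalized Weil systems differ by a linear system $\lambda$ on $G$ whose members have $p$-power order. By Proposition \ref{large} and Lemma \ref{kempf}(i), $\lambda_M$ is trivial on $\overline B_M$ for large $M$. Hence $\lambda_M=1$, and $\lambda=1$.
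\end{proof}

\section{Symplectic groups}
\begin{proof}[Proof of Theorem \ref{odd}]
We check the hypotheses of Proposition \ref{glue}. The canonical representation of $G_m$ factors through the group of all automorphisms of the finite abelian group $V_m$ which preserve the pairing. That group is an extension of a product of groups $\Sp_{2j}(\mathbb F_p)$ by a $p$-group, so it is generated by $p$-elements. Hence the canonical Weil character is normalized.

Let $U'$ be the unipotent radical of a Borel subgroup of $G$. By Lemma \ref{stable}, it stabilizes a Lagrangian subgroup $L$ of $V$. The formula $(u,l,z)\mapsto\psi_m(z)$ defines an exponential character of $U'\ltimes(L\times Z)$. It induces a Weil system on $U'\ltimes H$.

At level $m$, the induced space is a sum of lines indexed by $V_m/L_m$. The involution of trace $1$ permutes these lines as $-1$ does, and commutes with $U'_m$. Both it and $U'_m$ act trivially on the line indexed by $0$. As $|U'_m|$ is odd, no other orbit of $U'_m$ on $V_m/L_m$ is stable under $-1$. So $E_+\simeq1\oplus E_-$ as representations of $U'_m$. The members of this system are therefore the restrictions of the canonical Weil characters.
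\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $v_1,v_2$ be a hyperbolic pair of basis vectors, and let $b,c\in F_m$. In the corresponding subgroup $\SL_2(W_2(F_m))$, the elements
$$\begin{pmatrix}1&2b\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\2c&1\end{pmatrix}$$
commute. The first sends $(v,z)\in H_m$ to $(v,z+2by^2)$, where $y$ is the coordinate of $v$ along $v_2$. Modulo $\ker\psi_m$, this is conjugation by $\sqrt b\,v_1$. Likewise the second acts as conjugation by $\sqrt c\,v_2$. If $\tr(bc)=1$, the operators implementing them anticommute. Hence $o_m\ne1$ for every $m$.

On the other hand, write $\omega(v,w)=\beta(v,w)-\beta(w,v)$ with $\beta$ bilinear. The map $(v,z)\mapsto(v,z+\beta(v,v))$ identifies $H_m$ with the Heisenberg group of \cite{GH}, whose cocycle is $2\beta$. It is proved there that the projective Weil representation of $\Sp_{2n}(W_2(F_m))$ becomes linear on a central extension by $\{\pm1\}$. So every $o_m$ has order $2$, and Theorem \ref{main}(c) applies with $e=2$.
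\end{proof}

\begin{thebibliography}{De2}
\bibitem[Bo]{Bo} M. Boyarchenko, {\it Characters of unipotent groups over finite fields}, arXiv:0712.2614.
\bibitem[Br]{Br} A. Borel, {\it Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem[CF]{CF} S. Cotner, T. Feng, {\it Local Langlands functoriality for Yu's supercuspidals II: Fargues--Scholze's parametrization}, arXiv:2609.16387.
\bibitem[Da]{Da} S. Datta, {\it Metric groups attached to biextensions}, arXiv:0809.5082.
\bibitem[De1]{De1} T. Deshpande, {\it Shintani descent for algebraic groups and almost characters of unipotent groups}, Compositio Math. 152 (2016), 1697--1724.
\bibitem[De2]{De2} T. Deshpande, {\it Character sheaves on neutrally solvable groups}, arXiv:1604.05458.
\bibitem[FS]{FS} J. Fintzen, D. Schwein, {\it Construction of tame supercuspidal representations in arbitrary residue characteristic}, arXiv:2501.18553.
\bibitem[GH]{GH} S. Gurevich, R. Hadani, {\it The Weil representation in characteristic two}, Adv. Math. 230 (2012), 894--926.
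\bibitem[GI]{GI} D. Gluck, I. M. Isaacs, {\it Tensor induction of generalized characters and permutation characters}, Illinois J. Math. 27 (1983), 514--518.
\bibitem[GL]{GL} A. Genestier, S. Lysenko, {\it Geometric Weil representation in characteristic two}, J. Inst. Math. Jussieu 11 (2012), 221--271.
\bibitem[Gy]{Gy} A. Gyoja, {\it Liftings of irreducible characters of finite reductive groups}, Osaka J. Math. 16 (1979), 1--30.
\bibitem[HW]{HW} G. Henniart, C.-H. Wang, {\it Weil representations over finite fields and Shintani lift}, arXiv:1303.5141.
\bibitem[Is]{Is} I. M. Isaacs, {\it Character theory of finite groups}, Academic Press, 1976.
\bibitem[IT]{IT} N. Imai, T. Tsushima, {\it Shintani lifts for Weil representations of unitary groups over finite fields}, arXiv:1906.03615.
\bibitem[Ja]{Ja} J. C. Jantzen, {\it Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Ka]{Ka} M. Kamgarpour, {\it Stacky abelianization of an algebraic group}, arXiv:0711.3023.
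\bibitem[La]{La} F. Ladisch, {\it The character of the Weil representation of a finite abelian group of odd order}, arXiv:2303.09676.
\bibitem[Lz]{Lz} M. Lazard, {\it Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France 83 (1955), 251--274.
\bibitem[Ta]{Ta} Y. Takaya, {\it Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.
\end{thebibliography}
\end{document}
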